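\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ernst}{\mathcal{E}}
\newcommand{\pot}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Light rings and trapping of light by counter-rotating dust disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light rays in the two-parameter family of counter-rotating dust disks of Klein and Richter are studied analytically. It is proved that every light ray escapes to infinity if and only if the parameters satisfy $\delta+\lambda^{-2}>4$. For the rigidly rotating disk this reads $\mu<1/2$. Beyond the threshold the space-time has exactly two light rings, both retrograde: a stable one in the disk and an unstable one outside it. The proof combines an escape criterion for general thin disks with an ordinary differential equation for the metric at the disk. It is also shown that the ergosphere does not stop light, and that for almost every distant camera the shadow of a transparent disk has zero area.
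\end{abstract}

\maketitle

\section{Introduction}

The appearance of a compact body depends on which light rays can leave it. In a weak field all of them do. In a strong field some stay in a bounded region for ever, the simplest being the circular ones, called light rings. For the Kerr solution the Carter constant decides the fate of each ray. Without such a constant, one usually integrates the geodesic equations numerically for selected parameters.

Dust disks are among the few rotating bodies with an exactly known field. Neugebauer and Meinel \cite{NM} found the rigidly rotating disk, which depends on a parameter $\mu$. Klein and Richter \cite{KR} extended it to a family of counter-rotating disks with parameters $\lambda$ and $\delta$, where $\delta=0$, $\lambda=\mu$ is the rigidly rotating case. Rays in that case were traced in \cite{WA}, and its equatorial plane is known to contain two retrograde light rings for $\mu>1/2$, see \cite{MK} and \cite[Section 5.9]{Per}. Perlick \cite{Per} notes that all rays must escape for sufficiently small $\mu$, and asks which rays escape and which are trapped for a given $\mu$.

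The counter-rotating family was explored numerically by de Leon, Frauendiener and Klein \cite{dFK}; see \cite{dKK} for a further application of their method. In two examples with $\lambda=10.12$ they found a retrograde light ring, no prograde one, and a dark region hiding part of the disk. The general theorems say that light rings of smooth horizonless bodies generically come in pairs \cite{CBH}, that an ergoregion forces at least one \cite{GS}, and that vacuum admits no stable one \cite{DS,Shi}. They give neither the number of rings nor the fate of non-circular rays.

Our first aim is to settle both questions for the whole family (Theorem \ref{thm:main}). We prove that all rays escape, whether planar or not and however often they cross the disk, exactly when
\[
\delta+\frac1{\lambda^2}>4 .
\]
If the reverse strict inequality holds, an open set of rays is trapped and there are exactly two light rings. A prograde light ring never occurs. The main tool is a criterion that excludes trapping in the entire space-time from inequalities on the disk alone (Theorem \ref{thm:crit}). It holds for arbitrary thin disks.

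We then turn to the shadow. The dark regions in \cite{dFK} arise from stopping the rays at the ergosphere, on the grounds that coordinate time diverges there. This is not the case, and almost every ray traced back from a distant camera reaches the disk or the sky (Proposition \ref{prop:shadow}). We take the existence and regularity of the solutions, and their values at the disk, from \cite{K1,K2,FK}. No numerical results are used.

Section \ref{sec:vac} fixes the setting, and Section \ref{sec:disk} determines the behaviour of the light cones at the dust disk. Section \ref{sec:geo} treats geodesics around general thin disks, and Section \ref{sec:rays} applies the results to the dust disks. Open questions are listed in Section \ref{sec:out}. The appendices contain the analysis of the differential equation at the disk.

\section{Stationary axisymmetric vacuum space-times}\label{sec:vac}

In this section we specify the class of metrics and describe their light cones.

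\subsection{Ernst equation}
We write
\[
\dd s^2=-f(\dd t+a\,\dd\phi)^2+\frac{\rho^2}{f}\dd\phi^2+h(\dd\rho^2+\dd\zeta^2),\qquad h=\frac{e^{2k}}f,
\]
and put $\Phi=g_{\phi\phi}$, $r^2=\rho^2+\zeta^2$ and $D=\rho\partial_\rho+\zeta\partial_\zeta$. In vacuum the Ernst potential $\ernst=f+\mathrm ib$ satisfies $f\Delta\ernst=(\nabla\ernst)^2$, with the operators of flat $\mathbb R^3$, and
\begin{equation}\label{eq:field}
a_\rho=\frac{\rho b_\zeta}{f^2},\quad a_\zeta=-\frac{\rho b_\rho}{f^2},\quad
k_\rho=\frac{\rho(|\ernst_\rho|^2-|\ernst_\zeta|^2)}{4f^2},\quad
k_\zeta=\frac{\rho\,\Re(\ernst_\rho\bar\ernst_\zeta)}{2f^2}.
\end{equation}
A \emph{thin-disk space-time} is such a metric with the following properties.
\begin{itemize}
\item Off the disk $\{\zeta=0,\ \rho\le1\}$ the vacuum equations hold, and $\ernst$, $fa$, $\Phi$, $h$ are analytic. On the closed half-space $\zeta\ge0$ these functions are $C^1$, and smooth except at the rim. Moreover $h>0$.
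\item The metric is even in $\zeta$, and $b$ is odd.
\item The axis is regular, with $f>0$ and $a=k=0$ on it.
\item At infinity $\ernst=1+O(1/r)$ and $\nabla\ernst=O(1/r^2)$.
\end{itemize}
Ergoregions are allowed. By \eqref{eq:field}, $a/\rho$ and $a_\rho$ tend to zero at the axis and at infinity.

\subsection{Light cones}
For $\rho>0$ the plane spanned by the Killing vectors contains two null directions,
\[
\cos\theta_\pm\,\partial_t\pm\sin\theta_\pm\,\partial_\phi,\qquad \cot\theta_\pm=\ell_\pm:=\frac\rho f\mp a .
\]
We call them prograde ($+$) and retrograde ($-$). The angles are taken continuous and equal to $\pi/2$ on the axis. Unlike $\ell_\pm$, they are regular at the ergosphere, and $0<\theta_++\theta_-<\pi$. The vacuum equations read $\Delta\ln|\rho/f|=(f/\rho)^2|\nabla a|^2$ and $\nabla\cdot(f^2\rho^{-2}\nabla a)=0$. They give the familiar real form of the Ernst equation and its version for the angles,
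\begin{equation}\label{eq:ell}
\Delta\ell_\pm=\frac{2|\nabla\ell_\pm|^2}{\ell_++\ell_-},\qquad
\Delta\theta_\pm=2\cot(\theta_++\theta_-)\,|\nabla\theta_\pm|^2 .
\end{equation}
In particular $\theta_\pm$ obey the maximum principle off the disk. Near the axis and near infinity,
\begin{equation}\label{eq:collar}
0<\theta_\pm<\pi/2,\qquad \partial_\rho\theta_\pm<0 .
\end{equation}

\section{Counter-rotating dust disk}\label{sec:disk}

In this section we recall the solutions of \cite{KR} and determine the first derivatives of the metric at the disk.

\subsection{Metric at the disk}
The surface energy-momentum tensor is $\sigma_+u_+\otimes u_++\sigma_-u_-\otimes u_-$ with $u_\pm=\partial_t\pm\Omega\partial_\phi$. Here $\Omega>0$ and $\gamma=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)\in(0,1]$ are constant. The parameters are $\lambda=2\Omega^2/f(0,0)$ and $\delta=(1-\gamma^2)/\Omega^2$. We call them \emph{admissible} if
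\[
0\le\delta<2+2\sqrt{1+\lambda^{-2}},\qquad 0<\lambda<\lambda_c(\delta),
\]
where $\lambda_c(\delta)\le\infty$ is the first value of $\lambda$ at which $f(0,0)$ vanishes. The upper bounds are the static and the ultrarelativistic limit. For admissible parameters the solution is a thin-disk space-time \cite{K1,K2,FK}. (It is $C^1$ at the rim because the density $\ln G$ of the line integrals in its theta formulae vanishes at the ends of the contour.)

We introduce the constants
\[
q=\sqrt{\delta+\lambda^{-2}},\quad \eta=\delta/q\in[0,2),\quad d=2-\eta,\quad \varepsilon=\frac1{\lambda q},\quad \tau_0=\frac1q,
\]
and on the disk the variables
\[
z=\frac\rho{\sqrt q},\quad \tau=\tau_0-z^2,\quad Q(\tau)=\sqrt{1-\eta\tau}=\sqrt{\varepsilon^2+\eta z^2},\quad W(\tau)=\tau^2-\eta\tau+1 .
\]
The rim is $\tau=0$ and the centre is $\tau=\tau_0$. Define $\beta(\tau)$ by
\begin{equation}\label{eq:beta}
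\int_0^\beta\frac{\dd y}{\sqrt{W(\tau+y^2)}}=u(\tau):=\frac1\pi\int_0^\tau\frac{\operatorname{arsinh}(s/Q(s))\,\dd s}{\sqrt{W(s)(\tau-s)}},
\end{equation}
and put
\begin{equation}\label{eq:p}
\omega=\tau+\beta^2,\qquad p=\frac1{\omega+\sqrt{W(\omega)}},\qquad S=\sqrt{p(2-\eta p)}>0,\qquad B=\beta S .
\end{equation}
Then on the upper face of the disk
\begin{equation}\label{eq:known}
f=Qp-\frac{z^2}{Q+\varepsilon},\qquad b=-B,\qquad Z:=(a+\gamma/\Omega)f=\sqrt q\,QS .
\end{equation}
These are \cite[Theorem 4.1]{K2} and \cite[(2.22)--(2.25)]{FK}, with the elliptic function written as the inverse of an integral; the quantity $Y$ of \cite{FK} is $qQ^2/\beta^2$. The signs of $b$ and $Z$ are those of the Newtonian limit. For $\delta=0$ compare \cite[(3.1), (3.2)]{NKM}.

\subsection{Three estimates}
The functions in \eqref{eq:p} depend only on $\tau$ and $\eta$. Let $I\subset(0,1/\eta)$ be the largest interval starting at $0$ on which $\beta$ is finite. With a dot for $\dd/\dd\tau$, define $T$, $\nu$, $\Lambda$, $N$ by
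\begin{equation}\label{eq:Tnu}
\dot p=-\frac{ST}{2Q^2},\qquad \dot B=\frac{S\nu}2,\qquad \Lambda=\frac{S^2}{p^2}=\frac2p-\eta,\qquad N=Q^2p+\tau .
\end{equation}
From \eqref{eq:p} we get $Q^2p^2+2\tau p+B^2=1$, and by differentiation
\begin{equation}\label{eq:NT}
NT=Q^2(S+B\nu).
\end{equation}
Near $\tau=0$ all these functions are analytic in $\sqrt\tau$, with $\beta\sim\frac4{3\pi}\tau^{3/2}$, $\nu\sim\frac4\pi\sqrt\tau$, $p(0)=1$ and $S(0)=T(0)=\sqrt d$.

\begin{lemma}\label{lem:est}
For admissible parameters $\tau_0\in I$. On $I$ the following hold.
\begin{itemize}
\item[(i)] $\nu>0$ and $T>0$.
\item[(ii)] If $\tau\le1/2$ and $x=\sqrt{1-2\tau}$, then
\[
T\le\sqrt d,\qquad x\Lambda\le d,\qquad p>\tfrac12,\qquad N\ge\tfrac12,\qquad \nu\le2\sqrt\tau/Q .
\]
\item[(iii)] The function $\Theta=\tau+Q^2/(T^2+\eta)$ increases strictly from $\Theta(0)=1/2$.
\end{itemize}
\end{lemma}

The proof is given in the appendices.

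\subsection{Light cones at the disk}
Put $\kappa=\varepsilon/Q\in(0,1]$, $n=z\nu$ and $w=zT/\varepsilon$.

\begin{proposition}\label{prop:disk}
For admissible parameters, on the upper face with $0<\rho\le1$,
\begin{equation}\label{eq:grad}
(\partial_\rho\theta_\pm,\partial_\zeta\theta_\pm)=m_\pm\bigl(-\kappa(1\pm w),\,n\bigr),\qquad m_\pm>0 .
\end{equation}
Here $w>0$, and $n>0$ except at the rim. Furthermore:
\begin{itemize}
\item[(a)] If $q>2$, then $w<1$. If $q=2$, then $w<1$ except at the rim, where $w=1$. If $q<2$, then $w-1$ has the sign of $\rho-\rho_*$ for some $\rho_*\in(0,1)$.
\item[(b)] If $q\ge2$, then $f>0$ and $\rho|\ernst_\zeta|\le f$ on the disk.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C=\varepsilon p+z^2/(Q+\varepsilon)$ and $\xi=z\sqrt\Lambda/(Q+\varepsilon)$. Then
\begin{equation}\label{eq:xi}
(f,\,zS,\,C)=\tfrac12p(Q+\varepsilon)\,(1-\xi^2,\,2\xi,\,1+\xi^2),\qquad C^2-z^2S^2=f^2 .
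\end{equation}
Applying $\rho\partial_\rho=-2z^2\partial_\tau$ to \eqref{eq:known} gives
\[
f-\rho f_\rho=\kappa(C-wzS),\qquad \rho b_\zeta=f^2a_\rho=\kappa(zS-wC),\qquad \rho b_\rho=-f^2a_\zeta=nzS .
\]
The surface tensor is a multiple of $\delta\,\partial_t\otimes\partial_t+(\partial_\phi+\frac\gamma\Omega\partial_t)^{\otimes2}$. By the junction conditions, the normal derivative of the metric on the Killing plane is proportional to its trace-free part. Since $Z^2-\rho^2+\delta f^2=2f/\lambda$, this says that $(f_\zeta,Z_\zeta)$ is proportional to $(\rho^2+f/\lambda,\,Z/\lambda)$. Hence $\rho Zf_\zeta=(\rho^2+f/\lambda)b_\rho$, that is, $\rho f_\zeta=nC$. Altogether
\[
f^2(\partial_\rho\ell_\pm,\partial_\zeta\ell_\pm)=(C\mp zS)\bigl(\kappa(1\pm w),-n\bigr).
\]
This is \eqref{eq:grad} with
\[
m_+=\frac1{(C+zS)(1+\ell_+^2)},\qquad m_-=\frac{C+zS}{f^2+(\rho+fa)^2}.
\]
Both factors stay finite and positive where $f=0$, because $fa=Z>0$ there and $\ell_+=\gamma/\Omega+(\delta f-2/\lambda)/(\rho+Z)$. The signs of $w$ and $n$ follow from Lemma \ref{lem:est}(i).

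(a) We have $\varepsilon^2(w^2-1)=(T^2+\eta)(\tau_0-\Theta(\tau))$ and $\Theta(\tau_0)>\tau_0$. The claim follows from Lemma \ref{lem:est}(iii).

(b) We may assume $z>0$. Since $\tau_0\le1/2$, we have $2z^2\le x^2$ and $2\varepsilon^2\ge d$. Thus $dz^2\le\varepsilon^2x^2$, or equivalently $2z^2\le Q^2-2\tau\varepsilon^2$. Lemma \ref{lem:est}(ii) now gives
\[
w\le x,\qquad \xi^2\le\frac{x\kappa^2}{(1+\kappa)^2}\le\frac14,\qquad n^2\le2\tau(1-2\tau\kappa^2).
\]
So $f>0$ by \eqref{eq:xi}. With $v=zS/C=2\xi/(1+\xi^2)$, the inequality $\rho|\ernst_\zeta|\le f$ becomes
\[
n^2+v^2+\kappa^2(w-v)^2\le1 .
\]
If $w\ge v$, the left side is at most $2\tau+w^2\le1$.

Suppose $w<v$. By \eqref{eq:NT}, $T\ge Q^2S/N=(1-\tau/N)\sqrt\Lambda\ge x^2\sqrt\Lambda$. Therefore $w\ge2x^2\xi\ge x^2v$, so $\tau>0$ and $v-w\le2\tau v$. It remains to show $(1-v^2)(1+4\tau^2\kappa^2)\ge2\tau$, which is the same as
\[
\frac{v^2}{1-v^2}\le\frac{x^2}{2\tau}+2\tau\kappa^2 .
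\]
The right side is at least $2x\kappa$. The left side equals $4\xi^2/(1-\xi^2)^2$ and is at most $4x\kappa^2(1+\kappa)^2/(1+2\kappa)^2\le2x\kappa$, since $\kappa\le1$.
\end{proof}

\section{Geodesics in thin-disk space-times}\label{sec:geo}

This section applies to all thin-disk space-times. The disk is transparent; a ray for an opaque disk is a piece of a ray for the transparent one.

\subsection{Equations of motion}
Let $E=-p_t$ and $L=p_\phi$ be the conserved quantities of a light ray, and put $K=L\partial_t+E\partial_\phi$. Replace the affine parameter $s$ by $\sigma$, where $\dd\sigma=\dd s/h$. Then $\mathbf x=(\rho,\zeta)$ obeys
\begin{equation}\label{eq:motion}
\mathbf x''=\tfrac12\nabla\pot,\qquad |\mathbf x'|^2=\pot:=\frac{h\,g(K,K)}{\rho^2},\qquad t'=\frac{h(E\Phi-faL)}{\rho^2}.
\end{equation}
Rays with $L\ne0$ stay away from the axis. For $L=0$, $\pot$ extends evenly across it. All coefficients are regular at $f=0$, so \emph{a ray that meets the ergosphere does so at a finite coordinate time} and continues from there.

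At the disk $\pot_\rho$ is continuous and $\pot_\zeta$ jumps. We require $\mathbf x'$ to be Lipschitz, and impose the equation for $\zeta''$ only off the disk. Uniqueness for tangential rays will not be needed. A ray is \emph{trapped} if $r$ stays bounded.

A light ring is a constant solution $\mathbf x$ with $\rho>0$. There $K$ is null, and nearby $g(K,K)$ is a non-vanishing multiple of $\theta_+-\mathrm{const}$ or $\theta_--\mathrm{const}$. So the light rings are the critical points of $\theta_\pm$ off the disk, together with the zeros of $\partial_\rho\theta_\pm$ on it.

\subsection{Escape criterion}
Equation \eqref{eq:motion} gives $(r^2)''=2\pot+D\pot=\rho^{-2}D(h\,g(K,K))$. This also holds at the disk, where the jump is multiplied by $\zeta=0$.

Where $f>0$, a future-directed ray has $E>0$. Put $X_\pm=E\ell_\pm\mp L$. Then $h\,g(K,K)=e^{2k}X_+X_-\ge0$ and $X_++X_-=2E\rho/f$, so $X_\pm\ge0$. By \eqref{eq:field}, $4f^2Dk=|D\ernst|^2-r^2|\ernst_\zeta|^2$. We obtain the virial identity
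\begin{equation}\label{eq:virial}
(r^2)''=\frac{e^{2k}}{2\rho^2}\bigl(M_+X_-^2+M_-X_+^2+M_0X_+X_-\bigr),
\end{equation}
with
\begin{align*}
M_\pm&=\frac f\rho D\ell_\pm=1-\frac{Df}f\mp\frac{\rho b_\zeta-\zeta b_\rho}f,\\
M_0&=M_++M_-+4Dk=\Bigl|1-\frac{D\ernst}f\Bigr|^2+1-\frac{r^2|\ernst_\zeta|^2}{f^2}.
\end{align*}
At infinity $M_\pm\to1$ and $M_0\to2$. Hence a ray leaving a sufficiently large ball always escapes.

\begin{theorem}\label{thm:crit}
Suppose that on the disk of a thin-disk space-time
\[
f>0,\qquad \partial_\rho\ell_\pm\ge0,\qquad \rho|\ernst_\zeta|\le f .
\]
Then there is no ergoregion and no light ring off the disk. If moreover $\partial_\rho\ell_\pm>0$ on the closed disk, there is a constant $c_0>0$ such that $(r^2)''\ge c_0E^2>0$ along every light ray. In particular every ray comes from infinity and returns there.
\end{theorem}

\begin{proof}
\emph{Step 1.} On the disk $\ell_\pm$ are finite and non-decreasing, and start from $0$ with positive slope. So $0<\theta_\pm<\pi/2$ there for $\rho>0$. By \eqref{eq:collar} and the maximum principle this holds for all $\rho>0$. Thus $\partial_t$ is nowhere null, $f>0$ and $\ell_\pm>0$.

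\emph{Step 2.} Now $\ernst$ is a harmonic map into the hyperbolic half-plane with metric $|\dd\ernst|^2/f^2$, and $\ernst_\zeta$ is a Jacobi field along it. As the target has negative curvature, the Bochner formula \cite{ES} and Kato's inequality show that its length $\psi=|\ernst_\zeta|/f$ is subharmonic off the disk. So is $\psi-1/r$, which is non-positive on the disk and tends to $0$ at infinity. It does not vanish identically, since $\psi=O(r^{-2})$. Therefore $r\psi<1$ off the disk.

\emph{Step 3.} Let $U_\pm=\ln\ell_\pm$ and $\chi=(U_+-U_-)/2$. By \eqref{eq:ell}, $\Delta U_\pm=\pm|\nabla U_\pm|^2\tanh\chi$. Applying $D+2$ gives, for $P_\pm=DU_\pm=M_\pm/(1\mp fa/\rho)$,
\[
\Delta P_\pm\mp2\tanh\chi\;\nabla U_\pm\cdot\nabla P_\pm=\frac{|\nabla U_\pm|^2}{2\cosh^2\chi}\,(P_\pm-P_\mp).
\]
The $P_\pm$ are continuous for $\rho\ge0$, non-negative on the disk, and tend to $1$ at infinity. On the axis they equal $1-\zeta f_\zeta/f$, which is positive by Step 2.

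Suppose that $m=\inf\min(P_+,P_-)$ is non-positive and is attained off the disk, say by $P_+$. Then $P_+-m\ge0$ has an interior zero and satisfies
\[
\Bigl(\Delta-2\tanh\chi\;\nabla U_+\cdot\nabla-\frac{|\nabla U_+|^2}{2\cosh^2\chi}\Bigr)(P_+-m)\le0 .
\]
The strong maximum principle gives $P_+\equiv m$, contradicting the limit at infinity. Since a negative infimum would have to be attained off the disk, we conclude that $M_\pm>0$ off the disk. This excludes light rings there.

\emph{Step 4.} Under the strict hypothesis $M_\pm$ are positive everywhere, hence bounded below by a positive constant. By Step 2, $M_0\ge(1-Df/f)^2=(M_++M_-)^2/4$. So the bracket in \eqref{eq:virial} is at least a positive constant times $(X_++X_-)^2=4E^2\rho^2/f^2$.
\end{proof}

\subsection{Rays seen by a camera}
The next result adapts Schwarzschild's capture argument from celestial mechanics to a metric with a disk.

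\begin{proposition}\label{prop:shadow}
Consider a thin-disk space-time and a sufficiently large sphere $r=R_\infty$. For almost every point of the sphere, almost every ray traced inwards from that point crosses the disk only finitely often, transversally and away from the rim. It leaves the sphere after a finite coordinate time and escapes to infinity.
\end{proposition}

\begin{proof}
The equations for $\mathbf x$ are reversible, so the time direction is immaterial. Fix $E=1$ and $L\ne0$. The flow on $|\mathbf x'|^2=\pot$ preserves the Liouville measure $\dd\rho\,\dd\zeta\,\dd\alpha$, where $\alpha$ is the direction of $\mathbf x'$. This remains true at transversal crossings of the disk. The ball has finite measure. As $\pot$ is bounded above, the flux through a curve is at most a constant times its length. We measure the entering rays by their flux, and follow each one until it leaves, touches the disk tangentially, or hits the rim.

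A state reached in this way determines the entering ray and the number of earlier crossings. So the integral of the number of crossings is bounded by the flux through the disk. Likewise the integral of the elapsed parameter $\sigma$ is bounded by the measure of the ball. Both quantities are therefore finite almost everywhere.

The rays that end tangentially after finitely many crossings lie in countably many one-parameter families, since the metric on each side is smooth up to the open disk. Those that end at the rim cross every small circle about $(\rho,\zeta)=(1,0)$, and the flux through such a circle tends to zero with its radius. Both sets have measure zero. The remaining rays leave at finite $\sigma$, hence at finite $t$ by \eqref{eq:motion}. Integration over $L$ and Fubini's theorem complete the proof.
\end{proof}

\section{Light rays for the counter-rotating dust disk}\label{sec:rays}

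\subsection{Trajectories}

\begin{theorem}\label{thm:main}
For admissible $(\lambda,\delta)$ there is no prograde light ring, and the following hold.
\begin{itemize}
\item[(i)] If $\delta+\lambda^{-2}>4$, then $r^2$ is a uniformly convex function of $\sigma$ along every light ray. All rays escape to infinity in both directions.
\item[(ii)] If $\delta+\lambda^{-2}=4$, the rim is a light ring, and there is no other.
\item[(iii)] If $\delta+\lambda^{-2}<4$, there are exactly two light rings, both equatorial. One lies in the disk and is surrounded by an open set of trapped rays. The other lies outside the disk and is non-degenerate and radially unstable.
\end{itemize}
\end{theorem}

\begin{proof}
For $q\ge2$, Proposition \ref{prop:disk} provides the hypotheses of Theorem \ref{thm:crit}. The inequalities $\partial_\rho\ell_\pm\ge0$ are strict, except for $\ell_-$ at the rim when $q=2$. This proves (i) and (ii).

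For $q<2$ we use a degree argument as in \cite{CBH}, adapted to the jump at the disk, together with the saddle property of vacuum light rings \cite{DS}. For $\theta=\theta_\pm$ consider the field
\[
\mathbf Y=(\partial_\rho\theta,\ |\zeta|\,\partial_\zeta\theta).
\]
It is continuous for $\rho>0$. Its zeros are the light rings, because $\partial_\zeta\theta=0$ on the equatorial plane outside the disk. By \eqref{eq:collar} they lie in a rectangle on whose boundary $\mathbf Y$ has degree zero. By Proposition \ref{prop:disk} the rim is not a zero.

At a zero off the disk, let $j\ge2$ be the degree of the first non-constant term in the Taylor series of $\theta$. By \eqref{eq:ell} this term is a harmonic polynomial in two variables. So the zero is isolated and $\nabla\theta$ has index $1-j\le-1$. Deforming the factor $|\zeta|$ linearly to $1$ shows that $\mathbf Y$ has the same index.

For $\theta_+$ there is no zero on the disk, hence none at all. For $\theta_-$ the only zero on the disk is $(\rho_*,0)$. By \eqref{eq:grad}, the second component of $\mathbf Y$ has the sign of $\zeta$ near this point, and on $\zeta=0$ the first has the sign of $\rho-\rho_*$. The index is thus $+1$. Consequently there is exactly one further zero, and it has $j=2$. By symmetry it is equatorial.

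Along the equatorial plane $\partial_\rho\theta_-$ is positive at the rim and negative far away. So the outer ring is a non-degenerate radial maximum of $\theta_-$, whereas $(\rho_*,0)$ is a strict local minimum in both variables. Near either ring, consider a ray with $K$ parallel to $\cos\vartheta\,\partial_t-\sin\vartheta\,\partial_\phi$, where $\vartheta$ is close to the value of $\theta_-$ at the ring. For this ray $\pot\ge0$ means $\theta_-\le\vartheta$. At the outer ring this gives $\pot_{\rho\rho}>0$, which is radial instability. At the inner ring, for $\vartheta$ slightly above the minimum, the allowed region has a small compact component. All rays starting in it are trapped.
\end{proof}

For $\delta=0$ the condition in (i) is $\mu<1/2$, so the range in which all rays escape from the rigidly rotating disk is now known exactly. The examples of \cite{dFK} have $\lambda=10.12$ and $\delta\le1.2$, and fall under (iii). The retrograde ring computed there is thus the only light ring in the vacuum region, and there is a second one inside the disk.

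A large redshift does not by itself force trapping. Indeed, the bound $p>1/2$ in Lemma \ref{lem:est}(ii) shows that $(0,1/2]\subset I$, so $f(0,0)=\varepsilon p(\tau_0)$ cannot vanish while $q\ge2$. Hence $\delta=4$ is admissible for every $\lambda$. These disks trap no light, although $f(0,0)<1/(2\lambda)$.

\subsection{Shadow of the disk}
Proposition \ref{prop:shadow} applies to all admissible parameters. For almost every distant camera, the shadow of a transparent disk therefore has zero solid angle. For an opaque disk almost every pixel shows either the disk or the sky. This includes the pixels assigned to the shadow in \cite{dFK}, whose rays can be continued with \eqref{eq:motion}. In case (i) there are no exceptional cameras or pixels, and a ray with $r>1$ and $r'\ge0$ never returns to the disk.

\section{Outlook}\label{sec:out}

We have determined when a counter-rotating dust disk traps light and have counted its light rings. In case (iii) we have not described the whole trapped set. In particular the non-planar photon orbits observed in \cite{dFK} remain a numerical finding. It would also be interesting to know whether the bound on $\ernst_\zeta$ in Theorem \ref{thm:crit} can be replaced by an energy condition. Every such disk that traps light would then have a light ring.

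\appendix
\section{Differential equation at the disk}

From now on $W$ without an argument means $W(\tau)=\tau^2+Q^2$. Put $c=1-\eta p\in(-1,1]$, $R=\sqrt{W(\omega)}$ and $V=N\nu+BT$. Equations \eqref{eq:p}, \eqref{eq:Tnu} and \eqref{eq:NT} give
\begin{equation}\label{eq:alg}
\begin{gathered}
N=p+c\tau,\quad \eta N=1-cQ^2,\quad S^2=p(1+c),\quad W=N^2+Q^2B^2,\\
R=N+c\beta^2,\quad WT=Q^2(NS+BV),\quad W\nu=NV-Q^2BS,\\
\dot S=-\frac{cT}{2Q^2},\quad \dot N=c-\frac{ST}2,\quad \dot\beta=\frac\nu2+\frac{c\beta(1+\beta\nu)}{2N}.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{eq:ode}
\dot V=\dot F+\tfrac12c\nu,\qquad V(0)=0,\qquad F:=\frac{4\sqrt\tau}{\pi Q}\int_0^1\sqrt{1-\eta\tau y^2}\,\dd y .
\end{equation}
As in Fuchs's treatment of the sixth Painlev\'e equation \cite{Fu}, we apply the Picard--Fuchs operator $\mathcal L=\partial_\tau W\partial_\tau+\frac14$ to both sides of \eqref{eq:beta}. For a function $\varphi(s)$ put $\hat\varphi(s)=W(s)\varphi'(s)+\frac12W'(s)\varphi(s)$. Direct differentiation shows that, with $s=\tau\pm y^2$,
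\begin{equation}\label{eq:PF}
\mathcal L[\varphi(s)]=\hat\varphi'(s)-\partial_y\Bigl[\tfrac y2\bigl(W'(s)\mp y^2\bigr)\varphi'(s)+\tfrac{3y}4\varphi(s)\Bigr].
\end{equation}

The right side of \eqref{eq:beta} is $\frac2\pi\int_0^{\sqrt\tau}\varphi(\tau-y^2)\,\dd y$ with $\varphi(s)=\operatorname{arsinh}(s/Q(s))/\sqrt{W(s)}$. Here $\varphi(0)=0$, $\varphi'(0)=1$ and $2\hat\varphi=1+Q^{-2}$. So \eqref{eq:PF} yields
\[
2\mathcal Lu=\frac2{\pi\sqrt\tau}+\frac4\pi\int_0^{\sqrt\tau}\hat\varphi'(\tau-y^2)\,\dd y
=\frac{\dd}{\dd\tau}\,\frac2\pi\int_0^{\sqrt\tau}\Bigl(1+\frac1{Q^2+\eta y^2}\Bigr)\dd y=\dot F .
\]
In the last step both primitives equal $\frac2\pi\bigl(\sqrt\tau+\arcsin(\sqrt{\eta\tau})/(Q\sqrt\eta)\bigr)$, read as a limit for $\eta=0$.

On the left side of \eqref{eq:beta}, $\varphi(s)=W(s)^{-1/2}$ and $\hat\varphi=0$. Write $W_1=W'(\omega)$ and $J=W\dot\omega/R$. Using $W=R^2-W_1\beta^2+\beta^4$, we get
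\begin{align*}
2\mathcal Lu&=2\frac{\dd}{\dd\tau}\Bigl(\frac{W\dot\beta}R\Bigr)-\frac{WW_1\dot\beta}{R^3}+\frac{\beta W_1(W_1-\beta^2)}{2R^3}-\frac{3\beta}{2R}\\
&=\frac{\dd}{\dd\tau}\Bigl(\frac J\beta\Bigr)+\frac{J-R}{2\beta^3}.
\end{align*}
By \eqref{eq:p}, $\dot p=-S^2\dot\omega/(2R)$, so $J=WT/(Q^2S)=N+\beta V$. The last expression therefore equals
\[
\dot V+\frac{2\beta\dot N-2N\dot\beta+V-c\beta}{2\beta^2}=\dot V-\tfrac12c\nu ,
\]
by \eqref{eq:alg}. This proves \eqref{eq:ode}.

We need some bounds on $F$. The square root in \eqref{eq:ode} equals $\sqrt{1-y^2+Q^2y^2}$. It lies between $Q$ and $1$, and is at most $\sqrt{1-y^2}+Q^2y^2/(2\sqrt{1-y^2})$. Also $\frac{\dd}{\dd\tau}(QF)=2Q/(\pi\sqrt\tau)>0$. Hence
\begin{equation}\label{eq:F}
QF\le\sqrt\tau\,\min\Bigl(\frac4\pi,\,1+\frac{Q^2}2\Bigr),\qquad
0<2Q^2\dot F=\eta F+\frac{4Q^2}{\pi\sqrt\tau}\le\frac F\tau .
\end{equation}

Finally, the complete integral $u_\infty=\int_0^\infty W(\tau+y^2)^{-1/2}\dd y$ satisfies $\mathcal Lu_\infty=0$. Thus $W(\dot uu_\infty-u\dot u_\infty)$ vanishes at $0$ and has derivative $u_\infty\dot F/2>0$. So $u/u_\infty$ is increasing and $I=\{u<u_\infty\}$. For small $\lambda$ we have $u(\tau_0)<u_\infty(\tau_0)$, and equality would make $f(0,0)=\varepsilon p(\tau_0)$ vanish. Hence $\tau_0\in I$ for admissible parameters.

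\section{Proof of the three estimates}

Differentiating \eqref{eq:NT} and using \eqref{eq:ode} and \eqref{eq:alg} gives
\begin{equation}\label{eq:sys}
\begin{aligned}
N\dot T-Q^2B\dot\nu&=-T(Q^{-2}+\tfrac12c)+\tfrac12S(T^2+Q^2\nu^2),\\
N\dot\nu+B\dot T&=\dot F-\tfrac12c\nu .
\end{aligned}
\end{equation}

\subsection{Proof of Lemma \ref{lem:est}(i)}
Initially $\nu>0$. At a first zero of $\nu$ we would have $T=Q^2S/N>0$ and $ST\le1+c$. Then \eqref{eq:sys} gives
\[
W\dot\nu=N\dot F+BT\bigl(Q^{-2}+\tfrac12c-\tfrac12ST\bigr)>0,
\]
which is impossible. So $\nu>0$, and $T>0$ by \eqref{eq:NT}. \qed

In particular $p$ decreases and $c$ is non-decreasing. We record three consequences.

First,
\begin{equation}\label{eq:V}
\tfrac34F\le V\le F+c\beta .
\end{equation}
The upper bound holds because $\frac{\dd}{\dd\tau}(c\beta)\ge c\nu/2$ by \eqref{eq:alg}. For the lower bound, note that on the initial interval where $c<0$ we have $V\le F$ and $\eta N\ge1$, so $-c\nu\le\eta F$. Since $QF$ increases, $F-V\le\frac12\int_0^\tau\eta F\le Q(1-Q)F\le F/4$.

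Secondly, solve \eqref{eq:sys} for $\dot T$ and use $N(T^2+Q^2\nu^2)=Q^2(ST+\nu V)$. With \eqref{eq:V} and \eqref{eq:F} this gives
\begin{equation}\label{eq:key}
2W\dot T\le-T\bigl[N(2Q^{-2}+c)-Q^2S^2\bigr]+Q^2S\nu F+\frac{BF}\tau .
\end{equation}

Thirdly, let $\Gamma\ge2$, and suppose that $Q\nu/\sqrt\tau$ reaches the value $\Gamma$ for the first time at $\tau$. By \eqref{eq:alg} and \eqref{eq:ode}, $\sqrt W\,\nu\le V\le F+\frac12c_+\int_0^\tau\nu$, where $c_+=\max(c(\tau),0)$. Hence
\begin{equation}\label{eq:first}
\Gamma\bigl(\sqrt W-\tfrac13c_+\tau\bigr)\le1+\tfrac12Q^2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:est}(ii)}
By \eqref{eq:key}, $T<\sqrt d$ for small $\tau>0$. We work on an initial interval in $\tau\le1/2$ on which $T\le\sqrt d$. We derive the other bounds there, and then show that $T$ cannot return to $\sqrt d$.

Note that $2Q^2=d+\eta x^2$. The function $H=\sqrt{\Lambda/d}$ satisfies $H(0)=1$ and
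\[
\dot H=\frac T{2\sqrt d\,pQ^2}\le\frac{dH^2+\eta}{2(d+\eta x^2)} .
\]
For $H=x^{-1/2}$ the right side is at most $\frac12x^{-2}\le\frac{\dd}{\dd\tau}x^{-1/2}$. By comparison $H\le x^{-1/2}$, that is, $x\Lambda\le d$. Next, $-\dot p/p=\sqrt\Lambda\,T/(2Q^2)\le H$, so
\[
\ln\frac1p\le\int_0^{1/2}x^{-1/2}\,\dd\tau=\frac23<\ln2 .
\]
Thus $p>1/2$ and $N\ge\tau+Q^2/2\ge1/2$.

Since $2\tau\ge1-Q^2$, we have $\sqrt W\ge(1+Q^2)/2$. From $c\tau=N-p$ we get $c_+\tau\le\sqrt W-1/2$. So for $\Gamma=2$ the left side of \eqref{eq:first} is at least $1+\frac23Q^2$. Hence \eqref{eq:first} fails, and $\nu<2\sqrt\tau/Q$.

Further, $-c\le\eta-1\le\eta/2$ gives $\dot S\le\eta\sqrt d/(4Q^2)$. Therefore
\[
S\le\sqrt d\,Q^{-1/2},\qquad B\le\sqrt d\int_0^\tau\sqrt s\,Q(s)^{-3/2}\,\dd s\le\frac{2\sqrt d\,\tau^{3/2}}{3Q}.
\]
The last step follows by differentiation, since $(1+2Q^2)/3\ge Q^{4/3}\ge Q^{3/2}$. Using \eqref{eq:F} and $Q^{-1/2}\le(3+Q^{-2})/4$, we find
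\[
\frac1{\sqrt d}\Bigl(Q^2S\nu F+\frac{BF}\tau\Bigr)\le\frac{8\tau}\pi\Bigl(Q^{-1/2}+\frac1{3Q^2}\Bigr)<2\tau+\frac{3\tau}{2Q^2}.
\]
Since $1+c\ge d$, the square bracket in \eqref{eq:key} satisfies
\[
N(2Q^{-2}+c)-Q^2S^2=N(2Q^{-2}-1)+(1+c)\tau\ge\frac12+\frac{2\tau}{Q^2}+\frac{d\,\tau}2 .
\]
Now $Q^{-2}+d\ge1+\eta\tau+d\ge1+2\tau$. So this lower bound exceeds the preceding upper bound by at least $\frac12(1-2\tau)(1-\tau)\ge0$. Thus $\dot T<0$ wherever $T=\sqrt d$, and a first return is impossible. \qed

\subsection{Proof of Lemma \ref{lem:est}(iii)}
Clearly $\Theta(0)=1/(d+\eta)=1/2$. The inequality $\dot\Theta>0$ is equivalent to $2Q^2\dot T<T(T^2+\eta)$. From $W\ge N^2$, $NT\ge Q^2S$ and \eqref{eq:alg},
\[
W(T^2+\eta)/Q^2\ge Q^2S^2+N(Q^{-2}-c).
\]
By \eqref{eq:key} it suffices to prove $Q^2S\nu F+BF/\tau<3NT/Q^2$. By \eqref{eq:NT} this is
\begin{equation}\label{eq:goal}
A_1\nu+A_2\beta<1+\beta\nu,\qquad A_1=\frac{Q^2F}3,\quad A_2=\frac F{3\tau}.
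\end{equation}
Note that $A_1A_2\le16/(9\pi^2)<1/5$ by \eqref{eq:F}.

Suppose first that $\beta\le A_1$. By \eqref{eq:V}, $\nu\le(F+\beta)/\tau$, and since $A_1\le F$,
\[
\nu(A_1-\beta)+A_2\beta\le FA_1/\tau+A_1A_2=4A_1A_2<1 .
\]

Now suppose that $\beta>A_1$ and that \eqref{eq:goal} fails at $\tau$. Then $(\beta-A_1)(A_2-\nu)\ge1-A_1A_2>0$ and $A_2\beta\ge1+\nu(\beta-A_1)$. Hence
\begin{equation}\label{eq:bad}
\nu<A_2,\qquad A_2\beta\ge1 .
\end{equation}
Dividing the failed inequality by $\beta$ gives
\[
\nu+\beta^{-1}\le A_2+A_1\nu\beta^{-1}\le A_2+\tfrac1{10}(\nu+\beta^{-1}),
\]
so $\nu+\beta^{-1}\le10F/(27\tau)$. On the other hand, \eqref{eq:alg} and \eqref{eq:V} give
\[
W(\nu+\beta^{-1})=NV+N^2/\beta>\tfrac34\tau F .
\]
Thus $81\tau^2<40(\tau^2+Q^2)$, and $\tau<Q$. This inequality then holds at all earlier points as well.

Where $1/2\le\tau\le Q$, the bound $\sqrt W\ge\frac7{10}(\tau+Q)$ gives
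\[
\tfrac94\bigl(\sqrt W-\tfrac13\tau\bigr)\ge\tfrac25+\tfrac32Q>1+\tfrac12Q^2 .
\]
By part (ii) and \eqref{eq:first}, $\nu\le9\sqrt\tau/(4Q)$ up to the point of failure. The equation for $\dot\beta$ in \eqref{eq:alg}, with $c\le1$ and $N\ge\tau$, now yields
\[
\frac{\dd}{\dd\tau}\arctan\frac\beta{\sqrt\tau}\le\frac\nu{2\sqrt\tau}\le\frac9{8Q},
\qquad\text{so}\qquad
\arctan\frac\beta{\sqrt\tau}\le\frac{9\tau}{4(1+Q)}\le\frac{9y}4,
\]
where $y=Q/(1+Q)\le1/2$. The quotient $\tan(9y/4)/(9y/4)$ is a convex function of $y^2$. It equals $1$ at $y=0$ and is less than $2$ at $y=1/2$. It is therefore at most $1+4y^2\le1/(1-y)$. Hence $\beta\le\frac94Q\sqrt\tau$, and \eqref{eq:F} gives $A_2\beta\le3/\pi<1$. This contradicts \eqref{eq:bad}. \qed

\end{document}
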